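\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nh}{\Vert h\Vert_{L^{1}}}

\begin{document}

\begin{center}
\Large\bf A short proof of the functional central limit theorem for stationary Hawkes processes
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
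A linear Hawkes process is a point process in which every event raises the rate of later events. Gao and Zhu showed that a stationary Hawkes process, centered and scaled, converges to a continuous Gaussian process as its baseline intensity grows. We give a short proof of this theorem. We observe that a stationary Hawkes process is, path by path, an average of compound Poisson processes that all have the same law. Tightness then follows from Donsker's theorem by the triangle inequality. The proof needs no stochastic calculus, no chaining and no moment beyond the second. It also covers multivariate Hawkes processes, and it requires no regularity of the exciting function.
\end{abstract}

\section{Introduction}

Given a number $\mu>0$ and a function $h:[0,\infty)\to[0,\infty)$, the linear Hawkes process $N^{\mu}$ is the simple point process on the real line with stochastic intensity
\begin{equation*}
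\lambda(t)=\mu+\int_{-\infty}^{t-}h(t-s)N^{\mu}(ds).
\end{equation*}
One calls $\mu$ the \textit{baseline intensity} and $h$ the \textit{exciting function}. We abbreviate $N^{\mu}((0,t])$ to $N^{\mu}(t)$. The model goes back to Hawkes \cite{Hawkes}, and it is a standard description of events that come in bursts, such as earthquakes, neuronal spikes and trades.

This paper concerns the stationary process when $h$ is fixed and $\mu\to\infty$. Gao and Zhu \cite{GZ} proved a functional central limit theorem (FCLT) in this regime, in one and in several dimensions, and used it to approximate infinite-server queues. Since time is not rescaled, the limit keeps the covariance of the Hawkes process and is in general not a Brownian motion. Convergence of the finite-dimensional distributions is routine. The work lies in tightness.

We obtain tightness from an identity. The process $N^{\mu}$ is a union of finite clusters, which are attached to the points of a Poisson process. Fix $u\in(0,1)$ and move all the points of each cluster to the $u$-quantile of that cluster. The result $Z_u$ is a compound Poisson process, and its law does not depend on $u$. Averaging over $u$ restores every cluster, so that
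\begin{equation*}
N^{\mu}=\int_0^1 Z_u\,du .
\end{equation*}
The modulus of continuity is a seminorm. Its expected value for the centered Hawkes process is therefore at most its expected value for one centered compound Poisson process, and the latter is controlled by Donsker's theorem.

This gives the univariate FCLT (Theorem~\ref{thm:uni}) and, one coordinate at a time, the multivariate FCLT (Theorem~\ref{thm:multi}). The only property of the clusters used for convergence is that their size has a finite second moment. In particular, the local boundedness and Riemann integrability of $h$ assumed in \cite{GZ} play no role. We do not revisit the queueing results of \cite{GZ}, which take the FCLT as their input.

\bigskip
\textbf{Related Literature.}
We compare our argument with the existing routes to the theorem, and then record the earlier ideas on which it draws.

\textit{Limit theorems for Hawkes processes.}
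The proof in \cite{GZ} writes $N^{\mu}$ as a sum of i.i.d.\ processes and checks the moment conditions of Hahn's central limit theorem \cite{Hahn}. It passes through exponential moments of the counts, fourth moments of the intensity and the Burkholder--Davis--Gundy inequality. The multivariate case uses association and ergodicity as well, and non-integer $\mu$ is treated separately. None of these steps occurs here. Li and Pang \cite{LP} treat nonstationary marked Hawkes processes at high intensity by means of the cluster representation. Martingale proofs, developed for other scalings in \cite{Bacry,HX,Sen}, combine a stochastic Volterra equation with convergence of brackets and a martingale FCLT. One can also deduce the univariate theorem from the central limit theorem for i.i.d.\ monotone processes \cite[Example~2.11.16]{VW}. Tightness is then contained in the quoted result, which rests on a bracketing central limit theorem and hence on chaining.

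\textit{Compound Poisson comparisons.}
Collapsing each cluster to a single point is a familiar device in large-time asymptotics. Bordenave and Torrisi \cite{BT} place the cluster at its immigrant and show that the error is negligible. Gao and Wang \cite{GW} prove a maximal inequality for Poisson cluster processes and a large-time FCLT under a second moment condition. When time is not rescaled, the error made by collapsing the clusters is not negligible, which is why we need an exact identity. Writing a monotone function as a mixture of indicators is standard in empirical process theory, where it is combined with the stability of Donsker classes under convex hulls \cite[Section~2.10]{VW}. Orderings of convex type for cluster processes are studied in \cite{BY}. We are not aware of an earlier appearance of the identity above, or of its use for tightness. The other ingredients of our proof are classical.

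\bigskip
\textbf{Organization of this paper.}
Section~\ref{sec:hawkes} sets up the model and states the standard results that we use. Section~\ref{sec:uni} presents the univariate theorem and the averaging identity, and Section~\ref{sec:multi} presents the multivariate theorem. Their proofs occupy Appendices~\ref{app:uni} and~\ref{app:multi}. Appendix~\ref{app:second} rederives the classical second-order formulas, so that no estimate on Hawkes processes has to be quoted.

\section{Background on stationary Hawkes processes}\label{sec:hawkes}

\subsection{Definition and stability condition}

Fix $k\ge1$ and $p=(p_1,\dots,p_k)^{\top}\in[0,\infty)^k$. A $k$-variate linear Hawkes process $\bN^{\mu}=(N^{\mu,1},\dots,N^{\mu,k})$ consists of simple point processes on $\R$, no two of which share a point, with intensities
\begin{equation*}
\lambda^{\mu,i}(t)=\mu p_i+\sum_{j=1}^{k}\int_{-\infty}^{t-}h_{ij}(t-s)N^{\mu,j}(ds),\qquad 1\le i\le k .
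\end{equation*}
We write $h=(h_{ij})$ and set $h=0$ on $(-\infty,0)$. The univariate process $N^{\mu}$ is the case $k=1$, $p_1=1$.

\begin{assumption}\label{ass}
Each $h_{ij}$ is nonnegative and Lebesgue integrable, and the matrix $\HH=(\Vert h_{ij}\Vert_{L^1})$ has spectral radius less than one.
\end{assumption}

This is implied by Assumption~1 of \cite{GZ}. It ensures that a stationary version with finite mean rate exists and is unique in law \cite{BM}, and $\bN^{\mu}$ always denotes this version. We put
\begin{equation*}
a=(I-\HH)^{-1}p,\qquad A=\operatorname{diag}(a).
\end{equation*}

\subsection{Immigration--birth representation}

The stationary process has the following construction, due to Hawkes and Oakes \cite{HO}; see \cite{JHR} for several types. Immigrants of type $j$ arrive on $\R$ as a Poisson process of rate $\mu p_j$. An individual of type $j$ born at time $x$ has children of type $i$ at the points of a Poisson process with intensity $h_{ij}(\cdot-x)$. All these Poisson processes are independent, and $N^{\mu,i}$ counts the individuals of type $i$.

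An immigrant together with all its descendants forms a \textit{cluster}. We record it as $c=(c^1,\dots,c^k)$, where $c^i$ is the point measure of the birth times of its type $i$ members, measured from the arrival of the immigrant. Let $|c^i|$ be the total mass of $c^i$, and let $|c|=\sum_i|c^i|$. Let $Q_j$ be the law of a cluster whose immigrant has type $j$, and let $Q=\sum_jp_jQ_j$. The pairs (arrival time, cluster) form a Poisson process $\Pi$ with intensity $\mu\,dx\,Q(dc)$, and
\begin{equation}\label{eq:cluster}
N^{\mu,i}(B)=\sum_{(x,c)\in\Pi}c^i(B-x).
\end{equation}
For a bounded Borel function $f:\R\to\R^k$ with compact support, this gives
\begin{equation}\label{eq:Y}
\bN^{\mu}(f):=\sum_i\int f_i\,dN^{\mu,i}=\sum_{(x,c)\in\Pi}Y_f(x,c),
\qquad Y_f(x,c):=\sum_i\int f_i(x+y)\,c^i(dy).
\end{equation}
Since $Y_f(\cdot,c)$ is a sum of $|c|$ translates of components of $f$,
\begin{equation}\label{eq:Ybound}
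\Vert Y_f(\cdot,c)\Vert_{L^r}\le|c|\,\max_i\Vert f_i\Vert_{L^r},\qquad r=1,2 .
\end{equation}

The next lemma collects classical facts \cite{Hawkes,HO}. A proof is included in Appendix~\ref{app:second}.

\begin{lemma}\label{lem:second}
Suppose that Assumption~\ref{ass} holds.
\begin{itemize}
\item[(a)] We have $\int|c^i|\,dQ=a_i$, so that $\E[\bN^{\mu}(t)]=\mu at$. Moreover $\int|c|^2\,dQ<\infty$. In the univariate case the last integral equals $(1-\nh)^{-3}$.
\item[(b)] Up to null sets, exactly one integrable matrix function $\Phi$ on $\R$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(t)=h(t)A+\int_{-\infty}^{t}h(t-v)\Phi(v)\,dv,\qquad \Phi(-t)=\Phi(t)^{\top},\qquad\text{for a.e. }t>0 .
\end{equation}
Its entries are nonnegative, and it is the covariance density of $\bN^1$. That is, for bounded Borel $f,g$ with compact support,
\begin{equation}\label{eq:cov}
\Cov\big(\bN^1(f),\bN^1(g)\big)=\int f(u)^{\top}Ag(u)\,du+\iint f(u)^{\top}\Phi(u-v)g(v)\,dv\,du .
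\end{equation}
\end{itemize}
\end{lemma}

\subsection{Standard tools}

We write $\Rightarrow$ for convergence in law, and we equip $D([0,\infty),\R^k)$ with the Skorohod $J_1$ topology. For a process $X^{\mu}$ indexed by $\mu$, a path $y$, an integer $T\ge1$ and $\delta>0$, set
\begin{equation*}
\widehat X^{\mu}(t)=\frac{X^{\mu}(t)-\E[X^{\mu}(t)]}{\sqrt{\mu}},\qquad
w_{T,\delta}(y)=\sup_{s,t\in[0,T],\ |t-s|\le\delta}|y(t)-y(s)| .
\end{equation*}
We use the following textbook results.

\begin{itemize}
\item[(T1)] (Mapping and Campbell's theorems \cite[Sections~2.3 and~3.2]{Kingman}.) Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\nu$. Its image under a measurable map is a Poisson process whose intensity is the image of $\nu$, provided that the latter is $\sigma$-finite and has no atoms. For $g\in L^1(\nu)\cap L^2(\nu)$, the sum $\Sigma=\sum_{z\in\Pi}g(z)$ has mean $\int g\,d\nu$ and variance $\int g^2\,d\nu$, and $\E[e^{\ii\Sigma}]=\exp\int(e^{\ii g}-1)\,d\nu$.

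\item[(T2)] (Donsker's theorem and Doob's inequality.) Let $Z^{\mu}$ be a compound Poisson process that makes jumps of size $n\ge1$ at rate $\mu\nu_n$, where $\sigma^2=\sum_nn^2\nu_n<\infty$. Then $\widehat Z^{\mu}\Rightarrow\sigma W$ as $\mu\to\infty$, with $W$ a standard Brownian motion; see \cite[Corollary~VII.3.6]{JS}. Since $\widehat Z^{\mu}$ is a martingale, $\E[\sup_{t\le T}\widehat Z^{\mu}(t)^2]\le4\sigma^2T$.

\item[(T3)] (Tightness criterion \cite[Proposition~VI.3.26]{JS}.) Let $X_n$ be c\`adl\`ag $\R^k$-valued processes with $X_n(0)=0$. If $\lim_{\delta\downarrow0}\limsup_n\E[w_{T,\delta}(X_n)]=0$ for every $T$, then the sequence is tight and all its limit points have continuous paths. Hence, if the finite-dimensional distributions also converge, then $X_n\Rightarrow X$ for a continuous process $X$ having the limiting distributions.
\end{itemize}

\section{FCLT in the univariate case}\label{sec:uni}

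In this section $k=1$, so $a=1/(1-\nh)$ and the mean rate is $\bar\lambda=\mu/(1-\nh)$. By Lemma~\ref{lem:second}, the covariance density $\phi$ of $N^1$ is the even integrable solution of
\begin{equation*}
\phi(t)=\frac{h(t)}{1-\nh}+\int_0^{\infty}h(t+v)\phi(v)\,dv+\int_0^th(t-v)\phi(v)\,dv\qquad\text{for a.e. }t>0 .
\end{equation*}
Define
\begin{equation}\label{eq:K}
K(t)=\frac{t}{1-\nh}+2\int_0^t\int_0^{u}\phi(u-v)\,dv\,du .
\end{equation}
The following is the main theorem of \cite{GZ}, under our weaker assumption.

\begin{theorem}\label{thm:uni}
Suppose that Assumption~\ref{ass} holds. As $\mu\to\infty$ through the real numbers,
\begin{equation*}
\widehat N^{\mu}(t)=\frac{N^{\mu}(t)-\bar\lambda t}{\sqrt{\mu}}\Rightarrow G(t)\qquad\text{in }D([0,\infty),\R).
\end{equation*}
The limit $G$ is a centered Gaussian process with continuous paths, and
\begin{equation}\label{eq:covG}
\Cov(G(t),G(s))=\int_s^t\int_0^s\phi(u-v)\,dv\,du+K(s),\qquad 0\le s\le t .
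\end{equation}
\end{theorem}

We prove the theorem in Appendix~\ref{app:thm}.

The idea is to choose a member of each cluster uniformly at random and to put the whole mass of the cluster there. Independent displacements preserve a homogeneous Poisson process, so we obtain a compound Poisson process. Its conditional expectation given the clusters is $N^{\mu}$, and taking a conditional expectation can only reduce the expected oscillation. The next result makes this precise. It does not involve the branching structure, and we state it for general clusters, possibly empty, in order to reuse it in Section~\ref{sec:multi}.

\begin{proposition}\label{prop:average}
Let $Q$ be any finite measure on the space of finite point measures on $\R$, with $\int|c|\,dQ<\infty$. Let $\Pi$ be a Poisson process with intensity $\mu\,dx\,Q(dc)$, and let $N^{\mu}(t)=\sum_{(x,c)\in\Pi}c((-x,t-x])$. Let $Z^{\mu}$ be a compound Poisson process that makes jumps of size $n\ge1$ at rate $\mu\,Q(|c|=n)$. Then there is a jointly measurable family of processes $Z^{\mu}_u$, $0<u<1$, each distributed as $Z^{\mu}$, such that
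\begin{equation}\label{eq:average}
N^{\mu}(t)=\int_0^1Z^{\mu}_u(t)\,du\qquad\text{for all }t\ge0 .
\end{equation}
Consequently, for all $T$ and $\delta$,
\begin{equation}\label{eq:compare}
\E\big[w_{T,\delta}(\widehat N^{\mu})\big]\le\E\big[w_{T,\delta}(\widehat Z^{\mu})\big].
\end{equation}
\end{proposition}

We prove the proposition in Appendix~\ref{app:prop}.

\begin{remark}
The processes $Z^{\mu}_u$ depend strongly on one another, and this dependence is what makes $G$ differ from a Brownian motion. It does not affect upper bounds on convex functionals. For instance, \eqref{eq:average}, Jensen's inequality, (T2) and Lemma~\ref{lem:second}(a) give, for every $\mu>0$,
\begin{equation*}
\E\Big[\sup_{t\le T}\big(N^{\mu}(t)-\bar\lambda t\big)^2\Big]\le\frac{4\mu T}{(1-\nh)^3}.
\end{equation*}
\end{remark}

\section{FCLT in the multivariate case}\label{sec:multi}

We return to general $k$. With $\Phi$ as in \eqref{eq:Phi}, formula \eqref{eq:cov} shows that the variance matrix of $\bN^1(t)$ is
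\begin{equation}\label{eq:bK}
\bK(t)=At+\int_0^t\int_0^t\Phi(u-v)\,dv\,du=At+\int_0^t\int_0^{u}\big(\Phi+\Phi^{\top}\big)(u-v)\,dv\,du .
\end{equation}

\begin{theorem}\label{thm:multi}
Suppose that Assumption~\ref{ass} holds. As $\mu\to\infty$ through the real numbers,
\begin{equation*}
\widehat\bN^{\mu}(t)=\frac{\bN^{\mu}(t)-\mu at}{\sqrt{\mu}}\Rightarrow\bG(t)\qquad\text{in }D([0,\infty),\R^k).
\end{equation*}
The limit $\bG$ is a centered Gaussian process with continuous paths, and
\begin{equation}\label{eq:covbG}
\E\big[\bG(t)\bG(s)^{\top}\big]=\int_s^t\int_0^s\Phi(u-v)\,dv\,du+\bK(s),\qquad 0\le s\le t .
\end{equation}
\end{theorem}

We prove the theorem in Appendix~\ref{app:multi}.

\begin{remark}
In \cite{GZ} the matrix $\bK(t)$ is likewise defined as the variance of $\bN^1(t)$, but its formula in the arXiv version has $2\Phi$ in place of $\Phi+\Phi^{\top}$. The two expressions agree on the diagonal. Off the diagonal the symmetric form \eqref{eq:bK} is needed, because $\Phi(t)$ is not a symmetric matrix in general.
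\end{remark}

\appendix

\section{Proofs for Section~\ref{sec:uni}}\label{app:uni}

\subsection{Proof of Theorem~\ref{thm:uni}}\label{app:thm}

\begin{proof}
Let $\mu\to\infty$ along an arbitrary sequence. We check the hypotheses of (T3) and then compute the covariance.

\medskip
\textit{Step 1: Tightness.}
By \eqref{eq:cluster} and Lemma~\ref{lem:second}(a), Proposition~\ref{prop:average} applies to $N^{\mu}$, and (T2) applies to the corresponding $Z^{\mu}$ with $\sigma^2=\int|c|^2\,dQ<\infty$. The functional $w_{T,\delta}$ is $J_1$-continuous at continuous paths, so $w_{T,\delta}(\widehat Z^{\mu})\Rightarrow\sigma w_{T,\delta}(W)$. The means converge too, because Doob's inequality gives $\E[w_{T,\delta}(\widehat Z^{\mu})^2]\le16\sigma^2T$ for all $\mu$. Hence \eqref{eq:compare} yields
\begin{equation}\label{eq:tight}
\limsup_{\mu\to\infty}\E\big[w_{T,\delta}(\widehat N^{\mu})\big]\le\sigma\,\E\big[w_{T,\delta}(W)\big].
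\end{equation}
The right side tends to zero as $\delta\downarrow0$, by dominated convergence.

\medskip
\textit{Step 2: Finite-dimensional distributions.}
This is the usual computation for shot noise of high density. Given times $t_1,\dots,t_m$ and reals $\theta_1,\dots,\theta_m$, let $f=\sum_l\theta_l1_{(0,t_l]}$ and $Y=Y_f$. By \eqref{eq:Ybound} and Lemma~\ref{lem:second}(a), both $Y$ and $Y^2$ are integrable with respect to $dx\,Q(dc)$. So \eqref{eq:Y} and Campbell's theorem give
\begin{equation}\label{eq:cf}
\E\Big[e^{\ii\sum_l\theta_l\widehat N^{\mu}(t_l)}\Big]
=\exp\iint\mu\Big(e^{\ii Y/\sqrt{\mu}}-1-\frac{\ii Y}{\sqrt{\mu}}\Big)\,dx\,dQ
\;\longrightarrow\;\exp\Big(-\frac12\iint Y^2\,dx\,dQ\Big),
\end{equation}
since the integrand tends to $-Y^2/2$ and has modulus at most $Y^2/2$. By Campbell's theorem again, $\iint Y^2\,dx\,dQ=\Var\big(\sum_l\theta_lN^1(t_l)\big)$. The limiting distributions are thus centered Gaussian, with the covariance of $N^1$.

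\medskip
\textit{Step 3: The limit.}
By Steps 1 and 2 and (T3), $\widehat N^{\mu}\Rightarrow G$, where $G$ is a continuous centered Gaussian process with the covariance of $N^1$. For $s\le t$, formula \eqref{eq:cov} with $f=1_{(0,t]}$ and $g=1_{(0,s]}$ reads
\begin{equation*}
\Cov(G(t),G(s))=\frac{s}{1-\nh}+\int_0^t\int_0^s\phi(u-v)\,dv\,du .
\end{equation*}
Splitting the outer integral at $u=s$, and using \eqref{eq:K} and the evenness of $\phi$, we obtain \eqref{eq:covG}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:average}}\label{app:prop}

\begin{proof}
Empty clusters contribute nothing, so we discard them. If $c$ has points $y_1\le\dots\le y_n$, let $q_u(c)=y_{\lceil nu\rceil}$. Each index is selected by an interval of values of $u$ of length $1/n$. Therefore
\begin{equation}\label{eq:quantile}
c=\int_0^1|c|\,\delta_{q_u(c)}\,du .
\end{equation}
Define
\begin{equation*}
Z^{\mu}_u(t)=\sum_{(x,c)\in\Pi}|c|\,1\{0<x+q_u(c)\le t\}.
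\end{equation*}
Evaluating \eqref{eq:quantile} on $(-x,t-x]$ and summing over $\Pi$ gives \eqref{eq:average}, by Tonelli's theorem.

Now fix $u$. By the mapping theorem, the pairs $(x+q_u(c),|c|)$ form a Poisson process. As Lebesgue measure is translation invariant, its intensity gives the set $B\times\{n\}$ the mass
\begin{equation*}
\mu\int_{\{|c|=n\}}\int_{\R}1_B\big(x+q_u(c)\big)\,dx\,Q(dc)=\mu\,Q(|c|=n)\int_Bdx .
\end{equation*}
So $Z^{\mu}_u$ has the law of $Z^{\mu}$.

In particular $N^{\mu}$ and all the $Z^{\mu}_u$ have the same finite mean, and \eqref{eq:average} becomes $\widehat N^{\mu}=\int_0^1\widehat Z^{\mu}_u\,du$. The triangle inequality gives
\begin{equation*}
w_{T,\delta}(\widehat N^{\mu})\le\int_0^1w_{T,\delta}(\widehat Z^{\mu}_u)\,du .
\end{equation*}
The integrand is jointly measurable, since by right continuity the supremum in $w_{T,\delta}$ may be taken over rational times. Taking expectations proves \eqref{eq:compare}.
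\end{proof}

\section{Proof for Section~\ref{sec:multi}}\label{app:multi}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By \eqref{eq:cluster}, the coordinate $N^{\mu,i}$ has the form considered in Proposition~\ref{prop:average}, with cluster measure the image of $Q$ under $c\mapsto c^i$. Step 1 above used only the second moment of the cluster size, and $\sigma_i^2:=\int|c^i|^2\,dQ$ is finite by Lemma~\ref{lem:second}(a). So \eqref{eq:tight} holds for each coordinate. The modulus of a vector path is at most the sum of the moduli of its coordinates, whence
\begin{equation*}
\limsup_{\mu\to\infty}\E\big[w_{T,\delta}(\widehat\bN^{\mu})\big]\le(\sigma_1+\dots+\sigma_k)\,\E\big[w_{T,\delta}(W)\big]\longrightarrow0\qquad\text{as }\delta\downarrow0 .
\end{equation*}

Next let $f=\sum_l\theta_l1_{(0,t_l]}$ with $\theta_l\in\R^k$. Formulas \eqref{eq:Y} and \eqref{eq:Ybound} were stated for all $k$. Hence \eqref{eq:cf} holds for $\sum_l\theta_l^{\top}\widehat\bN^{\mu}(t_l)$, with $\iint Y_f^2\,dx\,dQ=\Var(\bN^1(f))$. By (T3), $\widehat\bN^{\mu}$ converges to a continuous centered Gaussian process $\bG$ with the covariance of $\bN^1$.

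Finally, let $e_1,\dots,e_k$ be the coordinate vectors and let $s\le t$. Taking $f=e_i1_{(0,t]}$ and $g=e_j1_{(0,s]}$ in \eqref{eq:cov}, we find
\begin{equation*}
\E\big[\bG(t)\bG(s)^{\top}\big]=As+\int_0^t\int_0^s\Phi(u-v)\,dv\,du .
\end{equation*}
By \eqref{eq:bK}, this is \eqref{eq:covbG}.
\end{proof}

\section{Proof for Section~\ref{sec:hawkes}}\label{app:second}

The computations below are the standard ones for branching clusters; compare \cite{HO,JHR}.

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $R=\sum_{n\ge0}h^{*n}$, where $*$ is convolution of matrix-valued measures and $h^{*0}=I\delta_0$. Summing over generations shows that $R_{ij}$ is the mean measure of $c^i$ under $Q_j$. The total mass of $R$ is $\sum_n\HH^n=(I-\HH)^{-1}$.

\medskip
\textit{Part (a).} The last formula gives $\int|c^i|\,dQ=a_i$. Let $b_j=\int|c|\,dQ_j$. Let $v_j^{(n)}$ be the second moment under $Q_j$ of the number of members in generations $0,\dots,n$. The children of the immigrant form a Poisson process and start independent clusters, so Campbell's variance formula gives
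\begin{equation*}
v_j^{(n+1)}\le b_j^2+\sum_l\HH_{lj}v_l^{(n)},\qquad v_j^{(0)}=1\le b_j^2 .
\end{equation*}
Thus $v^{(n)}\le(I-\HH^{\top})^{-1}(b_1^2,\dots,b_k^2)^{\top}$ for all $n$, and $\int|c|^2\,dQ<\infty$ by monotone convergence. For $k=1$ the same formula, applied to the whole cluster, shows that $v=\int|c|^2\,dQ$ satisfies $v=(1-\nh)^{-2}+\nh\,v$. This gives the stated value.

\medskip
\textit{Part (b).} Put
\begin{equation*}
m_j(x)=\int Y_f(x,c)\,Q_j(dc)=\sum_i\int f_i(x+y)R_{ij}(dy),\qquad V_j(x)=\int Y_f(x,c)^2\,Q_j(dc).
\end{equation*}
Decomposing at the first generation as before, we get
\begin{equation*}
V_j(x)=m_j(x)^2+\sum_l\int h_{lj}(s)V_l(x+s)\,ds .
\end{equation*}
Each $V_j$ is integrable, by \eqref{eq:Ybound} and the proof of part (a). Integrating in $x$ gives $(I-\HH^{\top})\big(\int V_j\big)_j=\big(\int m_j^2\big)_j$. Since $p^{\top}(I-\HH^{\top})^{-1}=a^{\top}$,
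\begin{equation}\label{eq:var}
\Var(\bN^1(f))=\sum_jp_j\int V_j\,dx=\sum_ja_j\int m_j^2\,dx=\iint f(v+r)^{\top}\,\Gamma(dr)\,f(v)\,dv .
\end{equation}
Here $\Gamma=R*A\widetilde R$, where $\widetilde U(B)=U(-B)^{\top}$, and the last equality comes from expanding the square.

The measure $R-I\delta_0$ has an integrable density. Hence $\Gamma=A\delta_0+\Phi(t)\,dt$ for an integrable $\Phi$ with nonnegative entries. The tilde operation reverses the order of a convolution, so $\widetilde\Gamma=\Gamma$, that is, $\Phi(-t)=\Phi(t)^{\top}$ a.e. Polarizing \eqref{eq:var} now gives \eqref{eq:cov}.

Let $L=I\delta_0-h$, so that $L*R=R*L=I\delta_0$. Then
\begin{equation*}
A\delta_0-hA+\Phi-h*\Phi=L*\Gamma=A\widetilde R .
\end{equation*}
The right side vanishes on $(0,\infty)$, which proves \eqref{eq:Phi}.

For uniqueness we use the usual Wiener--Hopf argument. Let $\Delta$ be the difference of two integrable solutions. Then $\widetilde\Delta=\Delta$, and $L*\Delta=0$ a.e.\ on $(0,\infty)$. As $\widetilde L$ is carried by $(-\infty,0]$, the integrable function $F=L*\Delta*\widetilde L$ also vanishes a.e.\ on $(0,\infty)$. But $\widetilde F=F$, so $F=0$ a.e., and $\Delta=R*F*\widetilde R=0$ a.e.
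\end{proof}

\begin{thebibliography}{99}

\bibitem{Bacry} E. Bacry, S. Delattre, M. Hoffmann and J.-F. Muzy. Some limit theorems for Hawkes processes and application to financial statistics. \textit{Stochastic Process. Appl.} 123 (2013), 2475--2499.

\bibitem{BY} B. B{\l}aszczyszyn and D. Yogeshwaran. Directionally convex ordering of random measures, shot noise fields, and some applications to wireless communications. \textit{Adv. Appl. Probab.} 41 (2009), 623--646.

\bibitem{BT} C. Bordenave and G. L. Torrisi. Large deviations of Poisson cluster processes. \textit{Stoch. Models} 23 (2007), 593--625.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \textit{Ann. Probab.} 24 (1996), 1563--1588.

\bibitem{GW} F. Gao and Y. Wang. Functional central limit theorems and moderate deviations for Poisson cluster processes. \textit{Adv. Appl. Probab.} 52 (2020), 916--941.

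\bibitem{GZ} X. Gao and L. Zhu. Functional central limit theorems for stationary Hawkes processes and application to infinite-server queues. \textit{Queueing Syst.} 90 (2018), 161--206. arXiv:1607.06624.

\bibitem{Hahn} M. G. Hahn. Central limit theorems in $D[0,1]$. \textit{Z. Wahrsch. Verw. Gebiete} 44 (1978), 89--101.

\bibitem{Hawkes} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \textit{Biometrika} 58 (1971), 83--90.

\bibitem{HO} A. G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \textit{J. Appl. Probab.} 11 (1974), 493--503.

\bibitem{HX} U. Horst and W. Xu. Functional limit theorems for Hawkes processes. arXiv:2401.11495, 2024.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \textit{Limit Theorems for Stochastic Processes}, 2nd edition. Springer, 2003.

\bibitem{JHR} S. Jovanovi\'c, J. Hertz and S. Rotter. Cumulants of Hawkes point processes. \textit{Phys. Rev. E} 91 (2015), 042802.

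\bibitem{Kingman} J. F. C. Kingman. \textit{Poisson Processes}. Oxford University Press, 1993.

\bibitem{LP} B. Li and G. Pang. Functional limit theorems for nonstationary marked Hawkes processes in the high intensity regime. \textit{Stochastic Process. Appl.} 143 (2022), 285--339.

\bibitem{Sen} A. Sen, D. Selvamuthu and N. Selvaraju. Functional limiting behaviour of non-stationary marked Hawkes processes under multi-scaling high-intensity regime. arXiv:2609.14068, 2026.

\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \textit{Weak Convergence and Empirical Processes}. Springer, 1996.

\end{thebibliography}

\end{document}
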